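\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\del}{\partial}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Scal}{\mathrm{Scal}}

\title[When a ball or a shell maximizes eigenvalues]{When a ball or a shell maximizes Laplace eigenvalues among hypersurfaces of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A flat ball or shell with radii $0 \le R_0 < R$ maximizes every Dirichlet eigenvalue among hypersurfaces of revolution in $\R^{n+1}$ with the same boundary if and only if $(n-1)R_0^2 \ge (n-2)R^2$.
For one boundary sphere and $n \ge 3$, we find the sharp upper bound for each eigenvalue of each angular degree, and we show that the ball is always within one percent of optimal.
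We also determine which multiples of the scalar curvature can be added to the Laplacian so that the ball maximizes every eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n \ge 2$ and radii $0 \le R_0 < R$, and let
\[
	\Omega = \{ y \in \R^n : R_0 \le |y| \le R \}.
\]
Let $\Sigma$ be a smoothly immersed hypersurface of revolution in $\R^{n+1}$ which is compact and connected.
Assume that its boundary is one sphere of radius $R$ if $R_0=0$, and two spheres of radii $R_0$ and $R$ otherwise.
We call $\Sigma$ planar if it is congruent to $\Omega$.
Write $\lambda_j(\Sigma)$ and $\lambda_j(\Omega)$ for the Dirichlet eigenvalues of $-\Delta$, in increasing order and with multiplicity.

\begin{Theorem}
\label{threshold}
Assume that
\begin{equation}
\label{radii}
	(n-1) R_0^2 \ge (n-2) R^2.
\end{equation}
If $\Sigma$ is not planar, then $\lambda_j(\Sigma) < \lambda_j(\Omega)$ for every $j$.
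Conversely, if \eqref{radii} fails, then there are an index $j$ and an embedded $\Sigma$ with $\del\Sigma = \del\Omega$ such that $\lambda_j(\Sigma) > \lambda_j(\Omega)$.
\end{Theorem}

For $n=2$, condition \eqref{radii} always holds, and we recover Ariturk's theorems for the disc \cite{A1} and the annulus \cite{A2}.
For $n \ge 3$ it excludes the ball, and the next theorem gives the bound which holds instead.
For integers $k \ge 0$ and $m \ge 1$, let $\lambda_{k,m}(\Sigma)$ be the $m$-th eigenvalue associated to a fixed spherical harmonic of degree $k$.
Throughout the article,
\[
	h = \frac{n-2}{2}, \quad \nu = k+h, \quad \mu = k(k+n-2), \quad
	b = \sqrt{\frac{\mu}{n-1}}, \quad a = b\sqrt{n-2}.
\]
Let $j_{\nu,m}$ be the $m$-th positive zero of the Bessel function $J_\nu$, so that a ball of radius $R$ has $\lambda_{k,m} = j_{\nu,m}^2/R^2$.
Put $\gamma_{0,m} = j_{h,m}$.
For $n \ge 3$ and $k \ge 1$, let $\gamma_{k,m}$ be the $m$-th zero in $(a,\infty)$ of the solution of Bessel's equation
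\begin{equation}
\label{bessel}
	r(rW')' + (r^2-\nu^2) W = 0
\end{equation}
with $W(a)=1$ and $aW'(a)=h+b$.

\begin{Theorem}
\label{sharp}
Assume $n \ge 3$ and $R_0=0$.
Then, for all $k$ and $m$,
\[
	\sup_\Sigma \lambda_{k,m}(\Sigma) = \frac{\gamma_{k,m}^2}{R^2}.
\]
For $k=0$, the supremum is attained only by the ball.
For $k \ge 1$, it is not attained.
\end{Theorem}

For $k \ge 1$, the supremum is approached by a flat shell with a long capped cylinder attached to its inner boundary.
The gain over the ball is small, uniformly in the dimension and the index.

\begin{Theorem}
\label{percent}
Assume $n \ge 3$ and $R_0=0$.
The ball maximizes $\lambda_1$, but it maximizes $\lambda_j$ for only finitely many $j$.
However, for every $\Sigma$ and every $j$,
\[
	\lambda_j(\Sigma) < \bigg( 1 + \min \Big\{ \frac{1}{100}, \frac{1}{8(n-2)} \Big\} \bigg) \lambda_j(\Omega).
\]
For $n=3$, there is a $\Sigma$ with $\lambda_4(\Sigma) > 1.008\, \lambda_4(\Omega)$.
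\end{Theorem}

Thus the best factor valid for all $n$ and $j$ lies between $1.008$ and $1.01$.
We do not determine the exact supremum of $\lambda_j$ for $j \ge 2$.

The theorem for the disc extends to every dimension with no loss if a curvature term is added to the operator.
For a real number $\xi$, let $\lambda_j^\xi(\Sigma)$ be the Dirichlet eigenvalues of $-\Delta + \xi\, \Scal$, where $\Scal$ is the scalar curvature of $\Sigma$.
Note that $\lambda_j^\xi(\Omega) = \lambda_j(\Omega)$.

\begin{Theorem}
\label{scalar}
Let $n \ge 2$ and $0 \le R_0 < R$.
Assume that
\begin{equation}
\label{range}
	\frac{n-2}{4(n-1)} \le \xi \le \frac{n}{4(n-1)}.
\end{equation}
If $\Sigma$ is not planar, then $\lambda_j^\xi(\Sigma) < \lambda_j(\Omega)$ for every $j$.
For $R_0=0$ this range is optimal: the ball does not maximize $\lambda_2^\xi$ for any smaller $\xi$, and it does not maximize $\lambda_1^\xi$ for any larger $\xi$.
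\end{Theorem}

The left endpoint of \eqref{range} gives the conformal Laplacian.
On a surface with Gauss curvature $\kappa$, the theorem applies to $-\Delta + \tau\kappa$ for $0 \le \tau \le 1$, and the result of \cite{A1} is the case $\tau=0$.

The closest earlier works are \cite{A1} and \cite{A2}, where a surface is flattened in stages, each of which raises the eigenvalue.
The preprint version of \cite{A2} mentions an analogue in higher dimensions without stating one.
Theorem \ref{threshold} shows that, for the full spectrum of a hypersurface of revolution, such an analogue needs a restriction on the radii.
Ariturk also studied maximizing surfaces for two boundary circles which need not be coplanar \cite{A3, A4}.

Abreu and Freitas found sharp upper bounds for the invariant eigenvalues of spheres of revolution in $\R^3$ with given area \cite{AF}.
Colbois, Dryden, and El Soufi did the same in all dimensions \cite{CDE}.
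Those results concern the degree $k=0$, where the dimension makes no qualitative difference.

For the Steklov problem, Colbois, Girouard, and Gittins showed that surfaces of revolution bounded by a circle are isospectral to the disc, and that in higher dimensions the ball minimizes every eigenvalue \cite{CGG}.
The failure of \eqref{radii} for balls has the same origin, since near the axis an eigenfunction is nearly harmonic.
Sharp upper bounds for Steklov eigenvalues of hypersurfaces of revolution are due to Colbois and Verma \cite{CV} and to Tschanz \cite{T}.

We now reduce the problem to an ordinary differential equation.
Parametrize a meridian of $\Sigma$ by arc length $s$ in $[0,L]$, and let $F$ be the distance to the axis, with $F(0)=R_0$ and $F(L)=R$.
Then $F$ is positive over $(0,L]$, and the metric is $ds^2 + F^2 g_{\S^{n-1}}$.
Define
\[
	\epsilon = 1 - \frac{dF}{ds}.
\]
Then $0 \le \epsilon \le 2$, and $\epsilon$ vanishes identically if and only if $\Sigma$ is planar.
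Introduce a conformal coordinate $x$ by $dx = ds/F$, with $x=0$ at $s=L$.
It ranges over an interval $I=(x_-,0)$.
Denote $d/dx$ by a dot, so that $\dot F = (1-\epsilon)F$.
If $R_0=0$, then $x_-=-\infty$, and smoothness at the pole implies that $F$ is comparable to $e^x$ and that $\epsilon$ and $\dot\epsilon$ are $O(F^2)$.

Let $P = \dot\epsilon + h\epsilon(2-\epsilon)$, and let $\psi$ be a spherical harmonic of degree $k$.
The formulas for a warped product give $F^2\, \Scal = 2(n-1)P$ and
\[
	-\Delta ( F^{-h} w \psi ) = F^{-h-2} \big( -\ddot w + (\nu^2 - hP) w \big) \psi.
\]
Hence the eigenvalue equation for $-\Delta + \xi\,\Scal$ becomes
\begin{equation}
\label{ode}
	-\ddot w + (\nu^2 + \tau P) w = \lambda F^2 w, \qquad \tau = 2(n-1)\xi - h.
\end{equation}
The Laplacian corresponds to $\tau=-h$, and \eqref{range} corresponds to $0 \le \tau \le 1$.
The eigenvalues $\lambda_{k,m}^\xi(\Sigma)$ of degree $k$ are the min-max values of
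\[
	\frac{\int_I \dot w^2 + (\nu^2+\tau P) w^2 \,dx}{\int_I F^2 w^2 \,dx}.
\]
They make up the whole spectrum when each is counted $d_k$ times, where $d_k$ is the dimension of the space of spherical harmonics of degree $k$.
The upper bounds in Theorems \ref{threshold} and \ref{scalar} therefore follow from the next lemma.

\begin{Lemma}
\label{km}
Assume either that $0 \le \tau \le 1$, or that $\tau=-h$ and \eqref{radii} holds, or that $\tau=-h$ and $k=0$.
If $\Sigma$ is not planar, then for every $m$,
\[
	\lambda_{k,m}^\xi(\Sigma) < \lambda_{k,m}(\Omega).
\]
\end{Lemma}

We prove this without deforming $\Sigma$.
We transplant each nodal piece of a Bessel function to $\Sigma$ and multiply it by a factor which makes it a subsolution of \eqref{ode}.
This is a form of the classical Riccati method in Sturm comparison theory.
It succeeds when a certain quadratic expression in the Bessel function is positive.
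For the Laplacian on a surface, that expression and its monotonicity already appear in \cite{A2}.
Where the expression is negative, a small bump raises the eigenvalue, and this yields the converse statements.
For Theorem \ref{sharp}, we modify the Bessel function inside the radius $a$.

\section{Proof}

We will often dilate so that the eigenvalue used for comparison equals one.
A dilation preserves $R^2 \lambda_{k,m}^\xi$ and $R_0/R$.
We also use Sturm's oscillation theorem (see \cite{Z}) in the following form.
Take a non-zero solution of \eqref{ode} with $\lambda=1$ which vanishes at the inner boundary, or is regular at the pole if $R_0=0$.
Then its number of zeros in $(x_-,0]$ equals the number of $m$ with $\lambda_{k,m}^\xi \le 1$.

Let $W$ be a twice continuously differentiable function of $r>0$.
Away from its zeros, define
\[
	Z = \frac{rW'}{W}, \qquad S = Z^2 + r^2 - \nu^2.
\]
We regard functions of $r$ as functions of $x$ by setting $r=F(x)$.
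If $u$ satisfies
\begin{equation}
\label{u}
	\dot u = (Z + \tau\epsilon) u,
\end{equation}
then $\ddot u = \big( (1-\epsilon) rZ' + \tau\dot\epsilon + (Z+\tau\epsilon)^2 \big) u$.
Therefore
\begin{equation}
\label{sub}
	-\ddot u + (\nu^2 + \tau P - F^2) u = -Du,
\end{equation}
where
\begin{equation}
\label{D}
	D = (1-\epsilon) rZ' + S + 2\tau\epsilon(Z-h) + \tau(\tau+h)\epsilon^2.
\end{equation}
Note that $\dot\epsilon$ does not appear in $D$.

\begin{Lemma}
\label{compare}
Let $R_0 = r_0 < r_1 < \ldots < r_m = R$.
Let $W$ be twice continuously differentiable over $[R_0,R] \setminus \{0\}$.
Assume its zeros are exactly the positive numbers among the $r_i$, and that they are simple.
If $R_0=0$, assume that near zero $Z$ is bounded below and
\[
	W = O(r^\nu), \qquad rW' - \nu W = O(r^{\nu+1}).
\]
If $D \ge 0$ at every point of $I$ where it is defined, then $\lambda_{k,m}^\xi(\Sigma) \le 1$.
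In case of equality, $D$ is defined and vanishes at all but finitely many points of $I$.
\end{Lemma}

\begin{proof}
For $i=1,\ldots,m$, let $x_i^+$ be the first point where $F=r_i$.
Let $x_i^-$ be the last point before $x_i^+$ where $F=r_{i-1}$, with $x_1^-=-\infty$ if $R_0=0$.
The intervals $I_i = (x_i^-,x_i^+)$ are disjoint, and $r_{i-1} < F < r_i$ over $I_i$.
Fix $c_i$ in $I_i$ and define, over $I_i$,
\[
	u_i(x) = W(F(x)) \exp \int_{c_i}^x \epsilon (Z+\tau) \,dx.
\]
This function satisfies \eqref{u}.

We claim the exponential factor is bounded.
Near $x_i^+$ we have $Z \to -\infty$, so the integrand is non-positive.
Near a finite endpoint $x_i^-$ we have $Z \to +\infty$, so the integrand is non-negative, and the integration runs backwards.
Near $-\infty$, the function $Z$ is bounded below and $\epsilon$ is integrable.
In each case the exponent is bounded above, which proves the claim.

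It follows that, at each finite endpoint, $u_i$ tends to zero and $\dot u_i$ stays bounded.
At $-\infty$, we have $u_1 = O(F^\nu)$ and $\dot u_1 - \nu u_1 = O(F^{\nu+1})$.
In all cases $u_i \dot u_i$ tends to zero at both ends of $I_i$.
Extend $u_i$ by zero.
The function $F^{-h} u_i \psi$ is bounded and vanishes on $\del\Sigma$.
Its Dirichlet energy is a multiple of
\[
	\int_I \big( \dot u_i - h(1-\epsilon) u_i \big)^2 + \mu u_i^2 \,dx,
\]
which is finite; for $\nu=0$, note that $h=\mu=0$.
Since a point has zero capacity, $u_i$ is an admissible test function.
By \eqref{sub},
\[
	\int_I \dot u_i^2 + (\nu^2 + \tau P - F^2) u_i^2 \,dx = -\int_{I_i} D u_i^2 \,dx \le 0.
\]
The intervals are disjoint, so the Rayleigh quotient is at most one on the span of $u_1,\ldots,u_m$.
Thus $\lambda_{k,m}^\xi(\Sigma) \le 1$.

Suppose equality holds.
Some non-zero function in this span is orthogonal to the first $m-1$ eigenfunctions, and it must then be an eigenfunction with eigenvalue one.
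It cannot vanish on an interval.
Hence all of its coefficients are non-zero, and the intervals $I_i$ cover $I$ up to a finite set.
Now \eqref{sub} gives $D=0$ over each $I_i$.
\end{proof}

Suppose now that $W$ solves \eqref{bessel}.
Then $rZ'=-S$, so \eqref{D} becomes
\begin{equation}
\label{DE}
	D = \epsilon \bigg( \frac{E_\tau}{W^2} + \tau(\tau+h)\epsilon \bigg),
\end{equation}
where
\[
\begin{split}
	E_\tau &= W^2 \big( S + 2\tau(Z-h) \big) \\
	&= (rW')^2 + (r^2-\nu^2) W^2 + 2\tau (rWW' - hW^2).
\end{split}
\]
In particular, since $\nu^2 = \mu + h^2$,
\begin{equation}
\label{Eh}
	E_{-h} = (rW'-hW)^2 + (r^2-\mu) W^2.
\end{equation}
Differentiating and using \eqref{bessel} gives
\begin{equation}
\label{E01}
	E_0' = 2rW^2, \qquad (E_1 - 2kW^2)' = \frac{2}{r} (rW'-\nu W)^2,
\end{equation}
and
\begin{equation}
\label{mono}
	(r^{2h} E_{-h})' = 2(n-1) r^{2h-1} (r^2-a^2) W^2.
\end{equation}

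\begin{proof}[Proof of Lemma \ref{km}]
Dilate so that $\lambda_{k,m}(\Omega)=1$.
Let $W$ be the corresponding solution of \eqref{bessel}, which is $J_\nu$ if $R_0=0$.
It has $m-1$ zeros in $(R_0,R)$ and meets the conditions on $W$ in Lemma \ref{compare}.
In each of the three cases, $\tau(\tau+h) \ge 0$.
So it suffices to show that $E_\tau>0$ over $(R_0,R)$.
Indeed \eqref{DE} then shows that $D \ge 0$, with equality only where $\epsilon=0$, and Lemma \ref{compare} applies.

Assume $0 \le \tau \le 1$.
By \eqref{E01}, the functions $E_0$ and $E_1-2kW^2$ are strictly increasing.
As $r$ tends to $R_0$, both tend to $R_0^2 W'(R_0)^2$ if $R_0>0$, and to zero if $R_0=0$.
So $E_0$ and $E_1$ are positive, and so is $E_\tau = (1-\tau)E_0 + \tau E_1$.

Assume $\tau=-h$ and \eqref{radii} holds.
If $n=2$, then $\tau=0$, which was just treated.
Otherwise $R_0>0$.
The Rayleigh quotient on $\Omega$ gives $1 = \lambda_{k,m}(\Omega) \ge \mu/R^2$, so
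\[
	R_0^2 \ge \frac{n-2}{n-1} R^2 \ge \frac{n-2}{n-1} \mu = a^2.
\]
By \eqref{mono}, the function $r^{2h}E_{-h}$ is increasing over $[R_0,R]$.
It is positive at $R_0$.

Finally, if $\tau=-h$ and $k=0$, then $\mu=0$ and \eqref{Eh} is positive.
\end{proof}

We turn to the converse statements.
Let $\phi$ be a non-zero smooth function supported in a compact interval $K \subset (R_0,\infty)$.
For $t>0$, consider the graph
\[
	\Gamma_t = \big\{ (y, t\phi(|y|)) : y \in \R^n,\ |y| \ge R_0 \big\}.
\]
Here $r=|y|$ is an increasing function of $x$, and $\epsilon = 1-(1+t^2\phi'(r)^2)^{-1/2}$.
If $K \subset (R_0,R)$, let $\Sigma_t$ be the part of $\Gamma_t$ over $\Omega$.
It is embedded and has the same boundary as $\Omega$.

\begin{Lemma}
\label{bump}
Let $W=J_\nu$ if $R_0=0$.
Otherwise, let $W$ solve \eqref{bessel} with $W(R_0)=0$ and $W'(R_0)>0$.
Let $r_1<r_2<\ldots$ be its zeros in $(R_0,\infty)$.
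Assume that $K \subset (R_0,r_1)$ and that, over $K$,
\begin{equation}
\label{neg}
	S + 2\tau(Z-h) + \tau(\tau+h)\epsilon < 0.
\end{equation}
Let $w$ be the solution of \eqref{ode} on $\Gamma_t$, with $\lambda=1$, which equals $W$ to the left of $K$.
Then $w$ has exactly one zero in each interval $r_l < r < r_{l+1}$, $l \ge 1$, and no other zeros with $r>R_0$.
\end{Lemma}

\begin{proof}
Over $R_0<r<r_1$, let $u$ be the positive solution of \eqref{u} which equals $W$ to the left of $K$.
To the right of $K$, it is a positive multiple of $W$.
By \eqref{DE} and \eqref{neg}, the function $D$ is non-positive and not identically zero.
By \eqref{sub},
\[
	\frac{d}{dx} (u \dot w - \dot u w) = -Duw.
\]
So as long as $w$ is positive, $u\dot w - \dot u w$ is non-negative and $w/u$ is non-decreasing.
It follows that $w \ge u$ for $R_0<r<r_1$, and that $u\dot w - \dot u w$ is positive to the right of $K$.
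There $w$ and $W$ are independent solutions of \eqref{bessel}, and Sturm's separation theorem completes the proof.
\end{proof}

\begin{Lemma}
\label{finite}
Assume $R_0=0$ and $\tau<0$.
Assume either that $\lambda_j(\Omega)$ has no radial eigenfunction, or that $j$ is sufficiently large, depending on $n$ and $\tau$.
Then there is a graph $\Sigma_t$ with $\lambda_j^\xi(\Sigma_t) > \lambda_j(\Omega)$.
In particular, this holds for $j=2$.
\end{Lemma}

\begin{proof}
Let $k \ge 1$ and $W=J_\nu$.
Since $\nu \ge 1$, the function $W$ is positive and increasing over $(0,1]$.
By \eqref{E01}, we have $0 < S \le r^2$ there.
Hence $Z \ge \sqrt{\nu^2-r^2} \ge \nu - r^2$, and the left side of \eqref{neg} is at most
\[
	r^2 + 2\tau(1-r^2) + \tau^2\epsilon.
\]
We can therefore fix $K \subset (0,1)$, $\phi$, and $t_0>0$ so that \eqref{neg} holds for all $k \ge 1$ and all $t \le t_0$.
For each $k \ge 0$, let $w_k$ be the solution of \eqref{ode} on $\Gamma_t$, with $\lambda=1$, which equals $J_{k+h}$ near the pole.
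As $t$ tends to zero, $w_0$ converges to $J_h$ in $C^1$ on compact subsets of $(0,\infty)$.
Since $j_{h,1}>1$, we may assume that $w_0$ has no zeros in $0<r \le 1$ when $t=t_0$.

Given $j$, dilate so that $\lambda_j(\Omega)=1$.
Then $R \ge j_{h,1} > 1$.
Let $N_k$ be the number of zeros of $J_{k+h}$ in $(0,R)$, and let $N_k^*$ be the number of zeros of $w_k$ in $0<r \le R$.
The ball has $\sum d_k N_k$ eigenvalues less than one, and this number is less than $j$.
The graph has $\sum d_k N_k^*$ eigenvalues at most one.
So it suffices to choose $t$ with
\begin{equation}
\label{count}
	\sum d_k N_k^* \le \sum d_k N_k.
\end{equation}
By Lemma \ref{bump}, we have $N_k^* \le N_k$ for all $k \ge 1$.
If $\lambda_j(\Omega)$ has no radial eigenfunction, then $J_h(R) \neq 0$.
In this case $N_0^*=N_0$ for small $t$, which gives \eqref{count}.
This covers $j=2$, because $j_{h,1} < j_{h+1,1} < j_{h,2}$.

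Otherwise $R=j_{h,m}$, where $m$ is large if $j$ is large.
Take $t=t_0$.
By the separation theorem, $w_0$ has at most one zero in each of the intervals $(1,j_{h,1}], \ldots, (j_{h,m-1},j_{h,m}]$.
So $N_0^* \le m = N_0+1$.
We recover this loss in degree two.
McMahon's expansion \cite[\S 15.53]{W} states that, for fixed $\nu$,
\[
	j_{\nu,m} = \beta - \frac{4\nu^2-1}{8\beta} + O(\beta^{-3}), \qquad \beta = \Big( m + \frac{\nu}{2} - \frac14 \Big) \pi.
\]
Hence $j_{h,m} - j_{h+2,m-1}$ is positive for large $m$ and tends to zero.
For $r>1$, Lemma \ref{bump} shows that $w_2$ is a multiple of $J_{h+2} \cos\eta + Y_{h+2} \sin\eta$, for some $\eta$ in $(0,\pi)$ which does not depend on $m$.
Its $(m-1)$-th zero is therefore $j_{h+2,m-1} + \eta + o(1)$.
For large $m$, this gives $N_2^* \le m-2 \le N_2-1$, and \eqref{count} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scalar}]
The inequality follows from Lemma \ref{km}, and the case $\tau<0$ follows from Lemma \ref{finite}.
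Assume $\tau>1$ and $R_0=0$.
Take $k=0$ and $W=J_h$, and dilate so that $R=j_{h,1}$.
The power series of $J_h$ gives $Z = h - r^2/n + O(r^4)$.
Since $S=-rZ'$,
\[
	S + 2\tau(Z-h) = \frac{2(1-\tau)}{n} r^2 + O(r^4).
\]
So \eqref{neg} holds if we first choose $K$ near zero and then choose $t$ small.
By Lemma \ref{bump} and the oscillation theorem, $\lambda_1^\xi(\Sigma_t) = \lambda_{0,1}^\xi(\Sigma_t) > 1 = \lambda_1(\Omega)$.
\end{proof}

From now on we consider only the Laplacian, so $\tau=-h$.

\begin{proof}[Proof of Theorem \ref{threshold}]
The inequality follows from Lemma \ref{km}.
Suppose \eqref{radii} fails, so that $n \ge 3$.
If $R_0=0$, apply Lemma \ref{finite}.
Otherwise, fix $\rho>R_0$ with $(n-1)\rho^2 < (n-2)R^2$.
Let $\lambda=\lambda_{k,1}(\Omega)$, and let $v$ be the radial factor of the eigenfunction, normalized so that
\[
	(r^{n-1}v')' = r^{n-3}(\mu - \lambda r^2) v, \qquad v(R_0)=0, \qquad R_0^{n-1} v'(R_0)=1.
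\]
We have $\lambda \ge \mu/R^2$, and test functions supported near the outer boundary show that $\lambda/\mu \to R^{-2}$ as $k \to \infty$.
So for large $k$, we have $\mu > \lambda r^2$ over $[R_0,\rho]$, and hence $v(r) \ge \int_{R_0}^r s^{1-n} \,ds$ there.
Define
\[
	H = (r^{n-1}v')^2 + r^{2n-4} (\lambda r^2 - \mu) v^2.
\]
Then $H(R_0)=1$, and over $[R_0,\rho]$,
\[
	H' = 2r^{2n-5} \big( (n-1)\lambda r^2 - (n-2)\mu \big) v^2 \le -c \mu v^2,
\]
where $c>0$ is independent of large $k$.
We can therefore fix $k$ with $H(\rho)<0$.

Now dilate so that $\lambda=1$.
By \eqref{Eh}, the function $H$ has the same sign as $E_{-h}$, where $W=r^h v$.
So \eqref{neg} holds over some interval $K \subset (R_0,R)$.
By Lemma \ref{bump}, we have $\lambda_{k,1}(\Sigma_t) > 1$ for all $t>0$.
Let $j$ be the largest index with $\lambda_j(\Omega)=1$.
As $t$ tends to zero, the metric of $\Sigma_t$ converges uniformly to that of $\Omega$.
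Hence the ratios $\lambda_{k',m}(\Sigma_t)/\lambda_{k',m}(\Omega)$ tend to one, uniformly in $k'$ and $m$.
For small $t$, every eigenvalue which exceeds one on $\Omega$ still exceeds one on $\Sigma_t$, and so does $\lambda_{k,1}$.
Thus $\lambda_j(\Sigma_t)>1$.
\end{proof}

In the rest of the article, $n \ge 3$ and $R_0=0$.
Note that $\mu = a^2+b^2$ and $a^2=2hb^2$.

\begin{proof}[Proof of Theorem \ref{sharp}]
The case $k=0$ is contained in Lemma \ref{km}, so let $k \ge 1$.
Dilate so that $R=\gamma_{k,m}$.
Over $[a,\infty)$, let $W$ be the solution of \eqref{bessel} which defines $\gamma_{k,m}$.
Over $(0,a]$, define
\[
	W(r) = \Big( \frac{r}{a} \Big)^h \exp \bigg( \frac{b}{2h} \Big( 1 - \frac{a^{2h}}{r^{2h}} \Big) \bigg),
	\qquad \text{so that} \qquad
	Z = h + \frac{b\, a^{2h}}{r^{2h}}.
\]
At $r=a$, both definitions give $W=1$, $Z=h+b$, and $rZ'=-2hb$.
So $W$ is twice continuously differentiable.
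At zero, $W$ and $W'$ vanish to infinite order.

We check the sign of $D$.
By \eqref{Eh}, we have $E_{-h}(a) = b^2+a^2-\mu = 0$.
So \eqref{mono} and \eqref{DE} show that $D \ge 0$ where $r \ge a$.
Where $r<a$, we have $rZ'=-2h(Z-h)$, and the terms of \eqref{D} which contain $\epsilon$ cancel.
What remains is
\[
	D = (Z-h)^2 + r^2 - \mu = \frac{a^{4h}(\mu-a^2) - r^{4h}(\mu-r^2)}{r^{4h}}.
\]
This is positive, because $r^{4h}(\mu-r^2)$ is strictly increasing over $[0,a]$.
By Lemma \ref{compare}, every $\Sigma$ satisfies $\lambda_{k,m}(\Sigma) < 1 = \gamma_{k,m}^2/R^2$.

To show that the bound is sharp, let $R$ now be any number in $(a,\gamma_{k,m})$.
For $\ell>0$, let $T_\ell$ consist of a flat ball of radius $a$, a cylinder of radius $a$ and length $\ell$, and a flat shell with radii $a$ and $R$.
That is,
\[
	F(s) =
	\begin{cases}
		s & s \in [0,a] \\
		a & s \in [a,a+\ell] \\
		s-\ell & s \in [a+\ell,R+\ell].
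	\end{cases}
\]
In terms of arc length, the equation of degree $k$ with eigenvalue one is
\[
	(F^{n-1} f_s)_s = F^{n-3} (\mu - F^2) f.
\]
Let $f$ be the solution which equals $s^{-h}J_\nu(s)$ near zero.
Over $(0,a+\ell]$ we have $F^2<\mu$, so $f$ is positive and increasing.
On the cylinder, $f_{ss} = (b/a)^2 f$.
So the value of $f_s/f$ at $s=a+\ell$ is at least $(b/a)\tanh(b\ell/a)$, and it tends to $b/a$ as $\ell \to \infty$.
On the shell, $f/f(a+\ell)$ therefore converges in $C^1$, as a function of $r$, to $(r/a)^{-h}W(r)$.
For large $\ell$, it follows that $f$ has at most $m-1$ zeros, so $\lambda_{k,m}(T_\ell)>1$.

Finally, round the two corners by mollifying the angle between the meridian and the radial direction.
This gives smooth embedded hypersurfaces whose functions $\tilde F$ satisfy $\tilde F/F \to 1$ uniformly.
Their boundary radii and eigenvalues converge to those of $T_\ell$.
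Since $R$ can be taken arbitrarily close to $\gamma_{k,m}$, the supremum of the dilation invariant quantity $R^2\lambda_{k,m}$ is $\gamma_{k,m}^2$.
\end{proof}

It remains to compare $\gamma_{k,m}$ with $j_{\nu,m}$.
We use the following facts about Bessel functions of order $\nu \ge 3/2$.
Over $(0,\nu]$, the functions $J_\nu$, $J_\nu'$, and $-Y_\nu$ are positive \cite[\S 15.3]{W}.
For $r>\nu$, by \cite[\S 13.74]{W},
\begin{equation}
\label{modulus}
	J_\nu(r)^2 + Y_\nu(r)^2 < \frac{2}{\pi\sqrt{r^2-\nu^2}}.
\end{equation}
For $0<a<\nu$ and $q=\sqrt{\nu^2-a^2}$, by \cite[\S 8.5]{W},
\begin{equation}
\label{decay}
	J_\nu(a)^2 \le \frac{e^{-2A}}{2\pi q}, \qquad A = \nu \log\frac{\nu+q}{a} - q = \int_0^q \frac{s^2 \,ds}{\nu^2-s^2}.
\end{equation}
Define $B_\nu = (j_{\nu,1}^2-\nu^2)^{1/2}$.
The inequality $j_{\nu,1} > \nu + 1.855\,\nu^{1/3}$ of \cite{QW} gives $B_\nu > 1.92\, \nu^{2/3}$.
Also $B_\nu$ increases with $\nu$, because $B_\nu^2$ is the first radial Dirichlet eigenvalue of $-\Delta + \nu^2(r^{-2}-1)$ on the unit disc.
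The values $j_{3/2,1}=4.493409\ldots$, $j_{2,1}=5.135\ldots$, and $j_{4,1}=7.588\ldots$ give
\begin{equation}
\label{B}
	B_{3/2} > 4.2, \qquad B_2 > 4.7, \qquad B_4 > 6.4.
\end{equation}

\begin{Lemma}
\label{zeros}
For all $k \ge 1$ and $m \ge 1$,
\[
	\frac{\gamma_{k,m}^2}{j_{\nu,m}^2} < 1 + \min \Big\{ \frac{1}{100}, \frac{1}{8(n-2)} \Big\}.
\]
\end{Lemma}

\begin{proof}
In this proof, $Z$, $S$, and $E_\tau$ are formed from $J_\nu$.
Define
\[
	g = h+b, \qquad q = \sqrt{\nu^2-a^2} = \sqrt{h^2+b^2}, \qquad z = Z(a).
\]
By \eqref{E01} and \eqref{mono}, we have $E_0(a) > 0 > E_{-h}(a)$.
Since $z>0$, this yields $q<z<g$.
Let
\[
	X = (g-z) J_\nu(a)^2 = J_\nu(a) \big( aJ_{\nu+1}(a) - (k-b) J_\nu(a) \big).
\]
The Wronskian of $J_\nu$ and $Y_\nu$ is $2/(\pi r)$.
So the solution which defines $\gamma_{k,m}$ is a multiple of $J_\nu \cos\delta + Y_\nu \sin\delta$, where $\delta$ in $(0,\pi/2)$ is given by
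\begin{equation}
\label{delta}
	\tan\delta = \frac{X}{2/\pi + (g-z) J_\nu(a) |Y_\nu(a)|}.
\end{equation}
Write $J_\nu = M\sin\theta$ and $Y_\nu = -M\cos\theta$, with $M>0$ and $\theta(0+)=0$.
Then $\theta' = 2/(\pi r M^2)$, and this solution is a multiple of $M\sin(\theta-\delta)$.
By \eqref{delta}, we have $\delta < \theta(a) < \pi/2$.
Hence $\theta(\gamma_{k,m}) = m\pi+\delta$, while $\theta(j_{\nu,m})=m\pi$.
By \eqref{modulus}, we have $\theta' > B_\nu/r$ between these two points.
Therefore
\begin{equation}
\label{log}
	\log \frac{\gamma_{k,m}^2}{j_{\nu,m}^2} \le \frac{2\delta}{B_\nu} \le \frac{\pi X}{B_\nu}.
\end{equation}

We first prove the bound which depends on $n$.
Both $h^2b$ and $hb^2$ are at most $2q^3/\sqrt{27} < 0.385\,q^3$.
So
\[
	g-z < g-q = \frac{2hb}{g+q} < \frac{0.385\, q^2}{h}.
\]
Also $A \ge q^3/(3\nu^2)$, and $y^{1/3}e^{-2y/3} \le (2e)^{-1/3} < 0.57$ for $y>0$.
Taking $y=q^3/\nu^2$ gives $\nu^{-2/3}e^{-2A} < 0.57/q$.
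By \eqref{decay},
\[
	\frac{\pi X}{B_\nu} \le \frac{g-z}{2q} \cdot \frac{e^{-2A}}{1.92\,\nu^{2/3}} < \frac{0.385 \cdot 0.57}{1.92 \cdot 2h} < \frac{0.115}{n-2}.
\]
Since $e^{0.115}<9/8$, the bound follows from \eqref{log} and convexity of the exponential.

For the other bound, it suffices to show that $2\delta/B_\nu < 0.0099$.
Assume first that $\nu \ge 4$.
By \eqref{B} and \eqref{log}, it is enough to prove that $X<0.02$.
Let $\alpha=a^2/q^3$ and $\zeta=z/q$.
Then $\alpha<0.77$, and $16 \le \nu^2 < q^2+0.77q^3$ gives $q>2.37$.
Jensen's inequality for the measure $3s^2ds/q^3$ on $[0,q]$ gives
\[
	A \ge \frac{q^3}{3(\nu^2 - 3q^2/5)} = \frac{1}{3\alpha+1.2/q} > \frac{1}{3\alpha+0.51}.
\]
Since $g \le \sqrt2\, q$, it follows from \eqref{decay} that
\begin{equation}
\label{X}
	2\pi X \le (\sqrt2-\zeta) \exp \Big( -\frac{2}{3\alpha+0.51} \Big).
\end{equation}
If $\zeta \ge 1.17$, the right side is at most $0.245\, e^{-2/2.82} < 0.123$.

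Suppose instead that $1<\zeta<1.17$, and let $\sigma = S(a) = z^2-q^2$.
The product formula for $J_\nu$ gives $Z = \nu - \sum_l 2r^2/(j_{\nu,l}^2-r^2)$, so $Z$ is a concave function of $\log r$ over $(0,a]$.
Hence $Z(ae^{-s}) \le z+\sigma s$ for $s \ge 0$, and so
\[
	J_\nu(ae^{-s})^2 \ge J_\nu(a)^2 e^{-2zs-\sigma s^2}.
\]
Now \eqref{E01} yields
\[
\begin{split}
	\sigma = \frac{2}{J_\nu(a)^2} \int_0^a rJ_\nu(r)^2 \,dr
	&\ge 2a^2 \int_0^\infty e^{-2(z+1)s} (1-\sigma s^2) \,ds \\
	&= \frac{a^2}{z+1} \bigg( 1 - \frac{\sigma}{2(z+1)^2} \bigg).
\end{split}
\]
The last factor is at least $1-(1-\zeta^{-2})/2 > 0.865$.
Therefore
\[
	\alpha \le \frac{(\zeta^2-1)(\zeta+1/q)}{0.865} \le \frac{2.17 \cdot 1.592}{0.865} (\zeta-1) < 4(\zeta-1).
\]
Let $y=12(\zeta-1)+0.51$.
Since $e^{-2/y} \le y/(2e)$, the right side of \eqref{X} is at most
\[
	\frac{5.5-y}{12} \cdot \frac{y}{2e} \le \frac{2.75^2}{24e} < 0.123.
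\]
In both cases $X<0.02$.

There are nine pairs $(n,k)$ with $\nu<4$.
For these, the power series of the Bessel functions give the following values, with errors less than $10^{-4}$.
\[
\begin{array}{c|c|c|c|c|c}
	(n,k) & \nu & a^2 & J_\nu(a) & J_{\nu+1}(a) & X \\
	\hline
	(3,1) & 3/2 & 1 & 0.2403 & 0.0495 & 0.0119 \\
	(4,1) & 2 & 2 & 0.2109 & 0.0519 & 0.0155 \\
	(3,2) & 5/2 & 3 & 0.1686 & 0.0439 & 0.0052 \\
	(5,1) & 5/2 & 3 & 0.1686 & 0.0439 & 0.0128 \\
	(4,2) & 3 & 16/3 & 0.1817 & 0.0564 & 0.0115 \\
	(6,1) & 3 & 4 & 0.1289 & 0.0340 & 0.0088 \\
	(3,3) & 7/2 & 6 & 0.1239 & 0.0360 & 0.0025 \\
	(5,2) & 7/2 & 15/2 & 0.1674 & 0.0554 & 0.0136 \\
	(7,1) & 7/2 & 5 & 0.0955 & 0.0250 & 0.0053
\end{array}
\]
By \eqref{B}, every pair except $(4,1)$ has $\pi X/B_\nu < 0.0099$.
For the pair $(4,1)$, we have $(g-z)J_\nu(a) = \sqrt2\, J_3(\sqrt2) > 0.07$ and $|Y_2(\sqrt2)|>0.9$.
So \eqref{delta} gives $\delta<0.023$, and $2\delta/B_2 < 0.0099$.
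\end{proof}

\begin{proof}[Proof of Theorem \ref{percent}]
Since $\lambda_1=\lambda_{0,1}$, the ball maximizes $\lambda_1$ by Lemma \ref{km}.
By Lemma \ref{finite}, it does not maximize $\lambda_j$ for large $j$.
Theorem \ref{sharp} and Lemma \ref{zeros} give the stated upper bound for each ratio $\lambda_{k,m}(\Sigma)/\lambda_{k,m}(\Omega)$, and hence for each ratio $\lambda_j(\Sigma)/\lambda_j(\Omega)$.

For the last statement, let $n=3$.
Consider the hypersurface $T_\ell$ from the proof of Theorem \ref{sharp}, with $a=1$, $\ell=2\pi$, and $R=4.5114$.
We count its eigenvalues which are at most one.
In degree zero, the regular solution is $\sin(r)/r$ on the ball.
It runs through one full period on the cylinder, and so it is again $\sin(r)/r$ on the shell.
It therefore has three zeros.
In degree one, the regular solution $f$ is positive up to the end of the cylinder, where $p=f_s/f$ satisfies $p \ge \tanh 2\pi > 0.9999$.
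On the shell, $f$ is a positive multiple of
\[
	\frac{\sqrt{1+r^2}}{r^2} \sin (r - \arctan r - \eta), \qquad \eta = 1 - \frac{\pi}{4} - \arctan\frac{1}{2p+3} > 0.01719.
\]
Since $R-\arctan R < \pi+0.01716$, it has no zeros.
So $\lambda_{k,1}(T_\ell) \ge \lambda_{1,1}(T_\ell) > 1$ for all $k \ge 1$, and hence $\lambda_4(T_\ell)>1$.
On the other hand,
\[
	\lambda_4(\Omega) = \frac{j_{3/2,1}^2}{R^2} < \frac{4.49341^2}{4.5114^2} < \frac{1}{1.008}.
\]
Rounding the corners and dilating gives the required smooth hypersurface.
\end{proof}

\end{document}
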